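# Mechanism Design without Secrecy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mechanism design with interdependent values when agents speak one at a time and everyone hears every message. Ex-post implementation would make the order of speech irrelevant, but it is generically impossible with multidimensional signals. Mechanisms that exploit correlated signals do better, but they rely on sealed reports. We show that secrecy is unnecessary. For an open and dense set of smooth priors, every social choice function with finitely many outcomes is exactly implementable, with full surplus extraction, in $n+2$ public turns. In particular, efficiency requires no single-crossing condition. With two agents, four turns can be necessary, and posterior implementation can fail even to approximate efficiency.

**JEL codes:** D44, D82, D83

## 1 Introduction

A direct mechanism collects its reports in sealed envelopes. When values are interdependent, the envelopes matter. An agent who hears another's report learns something about her own value, and she also learns the number against which her report will be checked. Yet many decisions are made in the open. Bidders call out their bids, committee members speak around a table, and messages sent to a public ledger are read before the next one is written. This paper asks what a designer can achieve when no message can be hidden.

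Suppose two bidders compete for an object. They observe signals $\theta_1,\theta_2\in[0,1]$ and have values $\theta_1+2\theta_2$ and $\theta_2+2\theta_1$. Efficiency gives the object to the bidder with the *lower* signal. If signals are correlated, a sealed mechanism can overcome the resulting incentive to lie by making each bidder bet on the other's report (Crémer and McLean, 1985, 1988). If the bidders report in turn, the second one has nothing left to bet on. She faces a known price, and a higher signal only makes her more eager to win.

The usual way to make timing irrelevant is ex-post implementation. Jehiel, Meyer-ter-Vehn, Moldovanu, and Zame (2006) prove that, with multidimensional signals and generic values, only constant deterministic choice functions are ex-post implementable. The same authors (2007) then turn to the posterior implementation of Green and Laffont (1987), which they interpret as robustness to the timing of choices. They show by example that it escapes their impossibility theorem. To our knowledge, it has remained open whether efficiency can be attained in these environments without hiding some report from someone.

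We answer this question for generic correlated priors, and the answer does not depend on the designer's objective. Every social choice function with finitely many outcomes can be implemented by a protocol in which agents take turns and all messages are public. The equilibrium is exact, the desired outcome is chosen with probability one, and no type receives a rent. Two agents speak twice and all others speak once. Values need only be twice continuously differentiable.

The construction lets each of the two agents hide her signal among decoys. Agent 2 names a finite set of signals that contains her own. Against this set, the choice function distinguishes only finitely many kinds of signals of agent 1. Agent 1 can therefore name two signals, her own and a twin, that lead to the same outcome against every signal on agent 2's list. Agent 2 then identifies her signal, disciplined by a bet on which twin is real. Finally, agent 1 identifies hers, which no longer affects her own payoff. Each message that matters to its sender is thus sent while she still has something to bet on.

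We also show that the repeated turns are needed. In the two-bidder example, for an open set of priors, no protocol with three turns is efficient, and every posterior equilibrium misallocates with probability bounded away from zero. For auctions in which one coordinate of one bidder's signal satisfies single crossing, $n+1$ turns and uniformly bounded payments suffice.

### 1.1 Related Literature

Maskin (1992), Dasgupta and Maskin (2000), and Jehiel and Moldovanu (2001) establish the limits of efficient design when signals are multidimensional or single crossing fails. Bikhchandani (2006) shows that private goods leave room for some nonconstant ex-post mechanisms. Posterior implementation is studied further by Lopomo (2001) and Niemeyer (2022). These concepts require that an agent not regret her message after hearing the others. We require only that each message be optimal given all earlier ones.

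Our bets descend from those of Crémer and McLean. With a continuum of types, McAfee and Reny (1992) extract nearly all the surplus, and Miller, Pratt, Zeckhauser, and Johnson (2007) implement decision rules with approximately truthful reports. Chen and Xiong (2013) and Gizatulina and Hellwig (2017) study the genericity of surplus extraction. Riordan and Sappington (1988) use a correlated signal to eliminate rents, and Lopomo, Rigotti, and Shannon (2022) relate extraction to the exposed points of the set of beliefs. We use this geometric idea, but we must expose *sets* of types, using only the uncertainty that remains after earlier messages have been heard.

Crémer and Riordan (1985) give a sequential mechanism for independent private values. Miller, Resnick, and Zeckhauser (2005) observe that scoring public reports against later ones unravels from the last reporter, and they restore incentives by keeping some reports simultaneous. Partial revelation through randomized messages is familiar from long cheap talk (Aumann and Hart, 2003). A final report that affects only other agents' payments appears in Mezzetti (2004), where agents first observe their realized payoffs. Our agents receive no information beyond their initial signals and the conversation.

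## 2 Model

### 2.1 Environment

**Agents and Signals.** There are $n\ge2$ agents. Agent $i$ privately observes $\theta_i\in\Theta_i=[0,1]^{d_i}$, where $d_i\ge1$. The profile $\theta\in\Theta=\prod_i\Theta_i$ is drawn from a commonly known density $f$. We let $\mathcal F$ be the set of strictly positive $C^\infty$ densities on $\Theta$, with the topology of uniform convergence of each derivative. Lebesgue measure is denoted by $\lambda$.

**Outcomes and Payoffs.** The set $A$ of outcomes is finite. If outcome $a$ is chosen and agent $i$ pays $t_i$, her utility is $v_i(a,\theta)-t_i$, where $v_i(a,\cdot)\in C^2(\Theta)$. Outside options are zero. A **social choice function** is a Borel map $\varphi:\Theta\to A$.

### 2.2 Open Protocols and Equilibrium

An **open protocol** has finitely many turns and one speaker at each turn. The speaker hears all earlier messages and chooses from a nonempty Borel set of messages, which may depend on the history. The outcome and the payments are Borel functions of the transcript. To ensure that expected payoffs exist, we require each agent's payment to be bounded over the continuations of any given history that ends with her first message.

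Strategies are Borel and may be mixed. We use perfect Bayesian equilibrium (PBE). Beliefs are conditional distributions of the others' signals, given the speaker's signal and the history. At every history, including those that follow her own deviations, every type of the speaker sends only optimal messages.

**Definition 1.** An open protocol **implements $\varphi$ with error $\gamma$** if it has a PBE in which the outcome equals $\varphi(\theta)$ with probability at least $1-\gamma$. The implementation is **exact** if $\gamma=0$. It **extracts the surplus** if every type of every agent has expected payoff zero at her first turn, after every history.

Under surplus extraction, each agent is willing to participate even after hearing those who speak before her.

### 2.3 Rich Priors

Fix an integer $m\ge2$. Let $e$ be the last unit vector of $\mathbb R^{d_2}$, and let $Y=[0,1]^{d_2-1}\times[0,1/m]$. For $y\in Y$, define

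$$c_z(y)=y+\frac zm\,e\quad(z=0,\dots,m-1),\qquad C(y)=\{c_0(y),\dots,c_{m-1}(y)\}.$$

We call $C(y)$ a **class**. The classes cover $\Theta_2$, and only a null set of signals lies in two of them. Write $w=(\theta_3,\dots,\theta_n)$, which is empty when $n=2$.

Let $P^i_k$ be the space of polynomials in $\theta_i$ of degree at most $k$, with the supremum norm $\|\cdot\|$ on $\Theta_i$. Let $\|\cdot\|_r$ denote the $C^r$ norm. Fix $\varepsilon_m>0$, depending only on $m$ and the dimensions, small enough for both parts of Lemma 2 in Appendix A.

**Definition 2.** A prior $f\in\mathcal F$ is **rich** if the following conditions hold for some $m\ge2$.

- **(R1)** For each $i\ge2$ there is a linear map $\beta_i$ from $P^i_{2m}$ to the continuous functions on $\Theta_1$ such that
$$T_ip(\theta_i):=\int\beta_i[p](\theta_1)\,f(\theta)\,d\theta_1\cdots d\theta_{i-1}$$
satisfies $\|T_ip-p\|_2\le\varepsilon_m\|p\|$ for all $p$ and all $\theta_{i+1},\dots,\theta_n$.

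- **(R2)** There are linear maps $\beta^y:P^1_4\to\mathbb R^m$, continuous in $y$, such that
$$T_1p(\theta_1):=\sum_z\beta^y_z[p]\,f(\theta_1,c_z(y),w)$$
satisfies $\|T_1p-p\|_4\le\varepsilon_m\|p\|$ for all $p$, $y$, and $w$.

- **(R3)** For all $y$, $w$, and $z\ne z'$, every level set of
$$\theta_1\mapsto f(\theta_1,c_z(y),w)/f(\theta_1,c_{z'}(y),w)$$
is null.

Condition (R1) says that bets on agent 1's signal can make another agent's expected payment, up to normalization, approximate any polynomial of bounded degree in her own signal. Condition (R2) says the same for agent 1, who bets on agent 2's position within a class. Condition (R3) ensures that the members of a class disagree about which of two typical signals agent 1 holds. None of the conditions involves the values or the social choice function.

**Lemma 1 (Genericity).** *The rich priors contain an open and dense subset of $\mathcal F$.*

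## 3 Implementation in Open Protocols

**Theorem 1 (Implementation without secrecy).** *Let $f$ be rich. Fix any values and any social choice function $\varphi$.*

1. *There is an open protocol with $n+2$ turns that implements $\varphi$ exactly and extracts the surplus.*
2. *For every $\gamma>0$, there is an open protocol with $n+2$ turns and uniformly bounded payments that implements $\varphi$ with error $\gamma$ and extracts the surplus.*

**Proof Sketch.** Agents $n,\dots,3$ first announce their signals. The remaining four turns are as follows.

| Speaker | Message | She bets on |
|---|---|---|
| Agent 2 | a class containing her signal | agent 1's signal |
| Agent 1 | a pair of twins containing her signal | agent 2's position in the class |
| Agent 2 | her position in the class | which twin is real |
| Agent 1 | which twin is real | nothing |

Two signals are twins if they lead to the same outcomes against every member of the class and if the members of the class assign them different odds. There are only finitely many lists of outcomes, so almost every signal has many twins.

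At her first turn, an agent in effect names a finite set of types. We attach to each such set a bet whose expected cost equals the agent's continuation value at the types in the set and exceeds it at all other types. Naming a set that contains the true type then yields zero, and naming any other set yields less. In particular, agent 1 is willing to draw her twin at random. Twins may be very close to each other, so condition (R2) must work with a tolerance that does not depend on their distance. We obtain this from an interpolation formula. Appendix A contains the proof.

Surplus extraction is only one possible division of the gains. Subtracting a function $U_i(\theta_i)$ from $v_i$ does not change incentives. The theorem therefore also implements $\varphi$ with any prescribed $C^2$ payoff schedules $U_i$.

## 4 Efficiency and Auctions

### 4.1 Efficiency and Revenue

Let $\varphi^E(\theta)$ maximize $\sum_iv_i(a,\theta)$, with ties broken by a fixed order on $A$. This function is Borel, so Lemma 1 and Theorem 1 apply to it.

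**Corollary 1 (Efficiency in the open).** *For an open and dense set of priors and for all values, an open protocol implements $\varphi^E$ exactly and extracts the surplus.*

In a single-object auction, $A=\{1,\dots,n\}$ and $v_i(a,\theta)=u_i(\theta)\mathbf 1\{a=i\}$. A weak form of single crossing then saves one turn and gives bounded payments without any error. Let $s$ be the last coordinate of $\theta_2$.

**Proposition 1 (One single-crossing coordinate).** *Let $f$ be rich, and suppose that $\partial u_2/\partial s>\max\{0,\partial u_j/\partial s\}$ on $\Theta$ for every $j\ne2$. Then an open protocol with $n+1$ turns and uniformly bounded payments has a pure-strategy PBE that selects $\varphi^E(\theta)$ at every $\theta$ and extracts the surplus.*

The hypothesis holds whenever one bidder's value has an additive private component. All other coordinates of all signals may affect values in any smooth way. The last turn is a purchase at a price of the kind used in the generalized Vickrey auction (Dasgupta and Maskin, 2000).

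### 4.2 The Number of Turns

Return to the auction of the introduction:

$$n=2,\qquad\Theta_1=\Theta_2=[0,1],\qquad u_1=\theta_1+2\theta_2,\qquad u_2=\theta_2+2\theta_1.\tag{1}$$

Call $f$ **moderate** if $|\partial^2\log f/\partial\theta_1\partial\theta_2|<1$ on $\Theta$. The moderate priors form a nonempty open set. By Lemma 1, a nonempty open set of priors is both moderate and rich.

**Proposition 2 (Four turns can be necessary).** *In auction (1) with a moderate prior, no open protocol with at most three turns implements $\varphi^E$ exactly.*

The number of turns in Theorem 1(1) is therefore optimal for two agents.

## 5 Discussion

### 5.1 Posterior and Ex-Post Implementation

In a **posterior equilibrium** of a static mechanism, each agent's message remains optimal after she learns the others' messages. An ex-post equilibrium is a special case. Both concepts can be far more restrictive than open communication.

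**Proposition 3 (Posterior implementation).** *In auction (1) with a moderate prior, every posterior equilibrium of every static mechanism misallocates the object with probability at least $\frac14\min f$.*

The difference is that a posterior equilibrium makes each agent's entire message optimal as if she spoke last. In our protocol, an agent who speaks late has already committed to part of her report, and the other agent has not yet completed hers.

### 5.2 Payments and Indifference

Like other mechanisms based on correlation, ours needs a known prior, risk neutrality, and payments that may be large. It does not balance the budget, and we do not claim that the equilibrium is unique.

In the exact protocol, all payments are bounded once agent 2 has named her class. The bound can grow when some list of outcomes is rare, and we do not claim that payments are absolutely integrable before that turn. Surplus extraction there refers to each agent's expected payment at her first turn. Theorem 1(2) and Proposition 1 are free of this qualification.

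Naming a set that excludes one's true signal is strictly worse than following the equilibrium, and agent 2's second message is strictly optimal on the equilibrium path. Agent 1 is indifferent among her twins and between her two final messages. The latter indifference is the same as in the second stage of Mezzetti (2004).

## Appendix A: Proofs of Theorem 1 and Lemma 1

### A.1 Bets That Expose a Finite Set

Let $Q=[0,1]^d$, and let $P_k$ be the polynomials on $Q$ of degree at most $k$. For a finite set $X\subset Q$, let $\delta(\theta)$ be the distance from $\theta$ to $X$. Let $Jg=(g(x),\nabla g(x))_{x\in X}$ be the **jet** of $g$ on $X$.

A linear map $T:P_k\to C^2(Q)$ **exposes $X$ with constant $C$** if $\|T\|\le C$ and the following two conditions hold.

- There is a linear map $S$ from jets to $P_k$ with $JTS=I$ and $\|S\|\le C$.
- There is $p_X\in P_k$ with $\|p_X\|\le C$ such that $Tp_X=0$ on $X$ and $Tp_X\ge\delta^2$ on $Q$.

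**Lemma 2.**

1. *For all $d$ and $m$ there are $\varepsilon,C>0$ with the following property. If $\|Tp-p\|_2\le\varepsilon\|p\|$ on $P_{2m}$, then $T$ exposes, with constant $C$, every nonempty set of at most $m$ points that are at least $1/m$ apart.*
2. *For every $d$ there is $\varepsilon>0$ with the following property. If $\|Tp-p\|_4\le\varepsilon\|p\|$ on $P_4$, then $T$ exposes every singleton and every pair. The constant depends only on $d$ and, for a pair, on a lower bound for the distance between its points.*

*Proof.* Suppose the points of $X$ are at least $b$ apart, and put $E(\theta)=\prod_{x\in X}|\theta-x|^2$. Every point of $X$ other than one nearest to $\theta$ is at distance at least $b/2$ from $\theta$. Hence

$$E\ge(b/2)^{2|X|-2}\,\delta^2.\tag{2}$$

Let $E_x$ be the same product with the factor for $x$ omitted. It is positive at $x$, and it vanishes together with its gradient at the other points of $X$. Every jet is therefore the jet of a unique sum $\sum_xE_x\alpha_x$ with affine $\alpha_x$. This defines a linear map $H$ from jets to $P_{2|X|-1}$ with $JH=I$. Its norm is bounded in terms of $d$, $|X|$, and $b$.

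*Part 1.* Implied constants here depend only on $d$ and $m$. Since $JTH=I+O(\varepsilon)$, we may set $S=H(JTH)^{-1}$ when $\varepsilon$ is small. Let $p=E-SJTE$, so that $JTp=0$.

Because $JE=0$, we have $JTE=O(\varepsilon)$, and hence $\|Tp-E\|_2=O(\varepsilon)$. The function $Tp-E$ has zero jet, so Taylor's theorem gives $|Tp-E|\le O(\varepsilon)\delta^2$. By (2), for small $\varepsilon$, a fixed multiple of $p$ serves as $p_X$.

*Part 2.* Singletons are covered by Part 1 with $m=1$. Let $X=\{x,x'\}$, and take the nodes $(x_0,x_1,x_2,x_3)=(x,x,x',x')$. For $g\in C^4(Q)$, the Kergin interpolant is

$$\Lambda g(\theta)=\sum_{j=0}^3\int_{\Sigma_j}D^jg\Big(\sum_{k=0}^jt_kx_k\Big)[\theta-x_0,\dots,\theta-x_{j-1}]\,dt,$$

where $\Sigma_j$ is the standard $j$-simplex with total mass $1/j!$. Its remainder is (Kergin, 1980; Micchelli and Milman, 1980)

$$g(\theta)-\Lambda g(\theta)=\int_{\Sigma_4}D^4g\Big(\sum_{k=0}^3t_kx_k+t_4\theta\Big)[\theta-x_0,\dots,\theta-x_3]\,dt.$$

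Thus $\Lambda$ maps $C^4(Q)$ linearly into $P_3$ and fixes $P_3$. With implied constants that depend only on $d$,

$$\|\Lambda g\|=O(\|g\|_4),\qquad|g-\Lambda g|\le O(\|g\|_4)\,E.\tag{3}$$

The second inequality implies $J\Lambda=J$.

The restriction of $\Lambda T$ to $P_3$ is $I+O(\varepsilon)$. For small $\varepsilon$ it has an inverse $R$ of norm at most $2$. Then $S=RH$ satisfies $JTS=J\Lambda TRH=JH=I$.

Next put $g=TE-E$, $p=R\Lambda g$, and $r=g-Tp$. We have $\Lambda r=0$ and $\|r\|_4=O(\varepsilon)$, so (3) gives $|r|\le O(\varepsilon)E$. For $\varepsilon$ small, independently of $x$ and $x'$, the function $T(E-p)=E+r$ lies between $E/2$ and $3E/2$. By (2), $8|x-x'|^{-2}(E-p)$ serves as $p_X$. ∎

**Lemma 3.** *Suppose $T$ exposes $X$ with constant $C$. Let $\Gamma:Q\to\mathbb R$ satisfy $|\Gamma|\le B$. Suppose that, within distance $\rho>0$ of each $x\in X$, $\Gamma$ coincides with a function $G_x\in C^2(Q)$ with $\|G_x\|_2\le B$. Then there is a polynomial $p$ such that*

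$$Tp=\Gamma\ \text{ on }X,\qquad Tp\ge\Gamma+\delta^2\ \text{ on }Q.$$

*The norm of $p$ is bounded in terms of $B$, $C$, $\rho$, $d$, and $|X|$.*

*Proof.* Let $p_0$ be the image under $S$ of the jet $(G_x(x),\nabla G_x(x))_{x\in X}$. There is $B'$, depending only on $B$, $C$, $d$, and $|X|$, such that $\Gamma-Tp_0\le B'$ everywhere and $\Gamma-Tp_0\le B'\delta^2$ wherever $\delta\le\rho$. The second bound is Taylor's theorem at the nearest point of $X$. Take

$$p=p_0+\big(1+B'+B'\rho^{-2}\big)p_X.\qquad∎$$

These proofs give $p$ by an explicit formula in $X$, $T$, the jet, and the bounds. In each use below, these data are Borel functions of the history, and hence so is $p$.

### A.2 Proof of Theorem 1

Fix $m$ and the maps of Definition 2. Fix a parameter $\eta\in[0,|A|^{-m})$. We will take $\eta=0$ for Part 1 and $\eta>0$ for Part 2. Let $V=\max_{i,a,\theta}|v_i(a,\theta)|$.

**The First Turns.** The order of speakers is $n,n-1,\dots,3,2,1,2,1$. Each agent $i\ge3$ announces a point of $\Theta_i$, and her prescribed strategy is to announce her signal. Let $w$ denote these announcements. Agent 2 announces $y\in Y$. Her prescribed strategy is to name a class containing her signal, with a fixed rule for signals that lie in two classes. Write $h=(w,y)$, and abbreviate $c_z(y)$ to $c_z$.

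**Cells.** The *pattern* of $x\in\Theta_1$ at $h$ is the list $(\varphi(x,c_z,w))_z\in A^m$. Some pattern occurs on a set of measure at least $|A|^{-m}>\eta$. Let $a^*$ be the first most frequent pattern in a fixed order. Reassign to $a^*$ every $x$ whose pattern occurs on a set of measure at most $\eta$.

A *cell* is a nonempty set consisting of all signals with a given pattern after this reassignment. Every cell has measure greater than $\eta$, and the reassigned signals have measure at most $|A|^m\eta$. By Fubini's theorem, the measures of the cells are Borel in $h$.

**Twins.** For $z\ne z'$, define

$$\ell^h_{zz'}(x)=\log f(x,c_z,w)-\log f(x,c_{z'},w),$$

$$\omega(\Delta)=\sum_{z<z'}\ \sup_{h,\kappa}\ \lambda\{x:|\ell^h_{zz'}(x)-\kappa|\le\Delta\}.$$

We claim that $\omega(\Delta)\to0$ as $\Delta\downarrow0$. Otherwise, by compactness, there are $z\ne z'$ and sequences $h_k\to h$, $\kappa_k\to\kappa$, and $\Delta_k\to0$ along which the displayed measure stays above a positive constant. Since $\ell^{h_k}_{zz'}\to\ell^h_{zz'}$ uniformly, the level set $\{\ell^h_{zz'}=\kappa\}$ would then have positive measure. This contradicts (R3).

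Let $\Delta_h$ be the largest number in $\{1,\frac12,\frac14,\dots\}$ for which $\omega(\Delta_h)$ is at most half the measure of the smallest cell. Call $x$ and $x'$ *twins* if they lie in the same cell and

$$|\ell^h_{zz'}(x)-\ell^h_{zz'}(x')|\ge\Delta_h\qquad\text{for all }z\ne z'.\tag{4}$$

This relation is symmetric. Let $N(x)$ be the measure of the set of twins of $x$. If $x$ lies in the cell $D$, the choice of $\Delta_h$ gives

$$\lambda(D)/2\le N(x)\le\lambda(D).\tag{5}$$

The functions $\ell^h_{zz'}$ are uniformly Lipschitz. By (4), the distance between twins is therefore at least a fixed multiple of $\Delta_h$.

**The Last Three Turns.** Agent 1 announces an unordered pair of twins. We write it as $\{x,x'\}$, with $x$ lexicographically first, and we let $(a_z)_z$ be the pattern of its cell. Her prescribed strategy is to draw a twin of $\theta_1$ uniformly and announce the resulting pair.

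Agent 2 then announces $z\in\{0,\dots,m-1\}$, and the outcome is $a_z$. Her strategy at this turn is specified below.

Finally, agent 1 announces $\hat\theta_1\in\{x,x'\}$. She announces her signal if it belongs to the pair, and $x$ otherwise.

**Beliefs.** Everyone takes the announcements $w$ to be true. A first-time speaker $i\ge2$ has a belief over $(\theta_1,\dots,\theta_{i-1})$ with density proportional to $f$. At her first turn, agent 1 assigns to $\theta_2=c_z$ a probability proportional to $f(\theta_1,c_z,w)$. This is the conditional distribution given $y$, because translations preserve Lebesgue measure.

Given $\theta_2$ and $w$, the joint density of agent 1's signal $\theta_1$ and her chosen twin is proportional to $f(\theta_1,\theta_2,w)/N(\theta_1)$ on the symmetric set of twin pairs. After hearing $\{x,x'\}$, type $\theta_2$ therefore assigns to $\theta_1=x$ the probability

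$$q(\theta_2)=\frac{f(x,\theta_2,w)/N(x)}{f(x,\theta_2,w)/N(x)+f(x',\theta_2,w)/N(x')}.$$

This formula holds whether or not $\theta_2\in C(y)$. At her last turn, agent 1 believes that $\theta_2=c_z$.

By (5), the log-odds of $q$ are bounded by a constant that depends only on $f$. They are uniformly Lipschitz in $\theta_2$, and by (4) they differ by at least $\Delta_h$ between any two members of the class. Hence there are $c,L>0$, depending only on $f$, such that

$$q\text{ is }L\text{-Lipschitz},\qquad|q(c_z)-q(c_{z'})|\ge c\Delta_h\quad(z\ne z').\tag{6}$$

**Payments.** Set $M_h=2(2V+1)/(c\Delta_h)^2$ and $\rho_h=c\Delta_h/(4L)$. The payments are

$$t_1=\beta^y_z[p_1],$$

$$t_2=\sigma+\beta_2[p_2](\hat\theta_1),\qquad\text{where }\ \sigma=M_h\big(q(c_z)-\mathbf 1\{\hat\theta_1=x\}\big)^2,$$

$$t_i=\beta_i[p_i](\hat\theta_1)\qquad(i\ge3).$$

The term $\sigma$ is a quadratic score (Brier, 1950). Each polynomial $p_i$, chosen below, depends only on the history through agent $i$'s first message.

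We verify optimality from the last turn backward. At first turns we omit the positive normalizing constant of the speaker's belief, which does not depend on her message.

**Agent 1's Last Turn.** Neither the outcome nor $t_1$ depends on $\hat\theta_1$, so the prescribed message is optimal. From the viewpoint of every other agent, $\hat\theta_1=\theta_1$ regardless of what that agent says.

**Agent 2's Second Turn.** The second term of $t_2$ does not depend on $z$. For type $\theta_2$, the expectation of $\sigma$ is

$$M_h\Big[\big(q(c_z)-q(\theta_2)\big)^2+q(\theta_2)\big(1-q(\theta_2)\big)\Big].$$

Let her send the smallest optimal message, denoted $\zeta$.

Suppose $|\theta_2-c_z|\le\rho_h$. By (6), $q(\theta_2)$ is within $c\Delta_h/4$ of $q(c_z)$ and at least $3c\Delta_h/4$ away from every other $q(c_{z'})$. Announcing $z'$ instead of $z$ therefore raises her expected payment by at least $M_h(c\Delta_h)^2/2=2V+1$. It raises her expected value by at most $2V$. Hence

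$$\zeta=z\quad\text{whenever }|\theta_2-c_z|\le\rho_h,\text{ whichever pair was announced.}\tag{7}$$

**Agent 1's First Turn.** Suppose type $\theta_1$ announces a pair $\{x,x'\}$ with pattern $(a_z)_z$. By (7), type $c_z$ of agent 2 replies with $z$. Agent 1's payoff is therefore $G(\theta_1)-T_1p_1(\theta_1)$, where

$$G(\theta_1)=\sum_zv_1(a_z,\theta_1,c_z,w)\,f(\theta_1,c_z,w).$$

The function $G$ has uniformly bounded $C^2$ norm. By (R2), Lemma 2(2), and Lemma 3, we can choose $p_1$ so that $T_1p_1$ equals $G$ on $\{x,x'\}$ and exceeds it elsewhere. The norm of $p_1$ is bounded in terms of $\Delta_h$.

Every pair containing $\theta_1$ thus yields zero, and every other pair yields less. By (5), each type has a positive measure of twins. Her prescribed randomization is therefore feasible and optimal.

**Agent 2's First Turn.** If type $\theta_2$ announces $y$ and continues optimally, her payoff is $\Gamma_h(\theta_2)-T_2p_2(\theta_2)$, where

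$$\Gamma_h(\theta_2)=\int_{\Theta_1}\mathbb E\big[v_2(a_\zeta,\theta_1,\theta_2,w)-\sigma\big]\,f(\theta_1,\theta_2,w)\,d\theta_1.$$

The inner expectation is over agent 1's draw of a twin, and $\sigma$ is evaluated at the message $\zeta$. We have $|\Gamma_h|\le(V+M_h)\max f$.

Let $G_z$ be the same integral with $\zeta$ replaced by the constant $z$. The signal $\theta_2$ enters $G_z$ only through $v_2$ and $f$. Hence $G_z$ is $C^2$, with norm at most a fixed multiple of $1+M_h$. By (7), $\Gamma_h=G_z$ within distance $\rho_h$ of $c_z$.

By (R1), Lemma 2(1), and Lemma 3, we can choose $p_2$ so that $T_2p_2$ equals $\Gamma_h$ on $C(y)$ and exceeds it elsewhere. The norm of $p_2$ is bounded in terms of $\Delta_h$. A class containing her signal yields zero, and any other class yields less. This comparison already allows for every deviation at her second turn.

**The Other Agents.** Let $\tilde\varphi(\theta_1,\theta_2,w)$ be the outcome when $w$ has been announced and agents 1 and 2 follow their strategies. If her class is $C(y)$ and $\theta_2=c_z(y)$, agent 2 announces $z$. The outcome is then entry $z$ of the pattern of the cell containing $\theta_1$. It does not depend on the twin.

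Suppose agent $i\ge3$ announces $\hat\theta_i$. Later speakers follow their strategies, so her payoff is $G(\theta_i)-T_ip_i(\theta_i)$, where

$$G(\theta_i)=\int v_i\big(\tilde\varphi(\hat\theta_i,\theta_{-i}),\theta\big)\,f(\theta)\,d\theta_1\cdots d\theta_{i-1}.$$

For a fixed announcement, $G$ is $C^2$ in $\theta_i$ with uniformly bounded norm. By (R1), Lemma 2(1), and Lemma 3, we can choose $p_i$, with uniformly bounded norm, so that $T_ip_i$ equals $G$ at $\hat\theta_i$ and exceeds it elsewhere. The truth yields zero, and any other announcement yields less.

**Conclusion.** The strategies and beliefs form a PBE that extracts the surplus. For each $(\theta_2,w)$, the functions $\tilde\varphi$ and $\varphi$ differ only at reassigned signals $\theta_1$. The error probability is therefore at most $|A|^m\eta\max f$.

If $\eta=0$, the implementation is exact. The payments of agents 1 and 2 are bounded for each $h$, and the other payments are uniformly bounded. This proves Part 1.

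If $\eta>0$, all cells have measure greater than $\eta$. Then $\Delta_h$ is bounded away from zero, and all payments are uniformly bounded. Taking $\eta$ small proves Part 2. ∎

### A.3 Proof of Lemma 1

We show that every nonempty open subset of $\mathcal F$ contains a nonempty open set of rich priors. Polynomials are dense in $C^\infty(\Theta)$, so the given set contains a positive polynomial density $f_0$. We perturb it twice and then normalize. Normalization only rescales the bets, so we may ignore it in the calculations.

**Condition (R2).** Let $s$ be the last coordinate of $\theta_2$, and choose $r$ greater than the degree of $f_0$ in $s$. Let $\pi_0,\dots,\pi_{K-1}$ be the monomials of degree at most $4$ in $\theta_1$. Set $m=r+K$ and, for small $\alpha>0$,

$$f_1=f_0+\alpha\sum_{k=0}^{K-1}s^{r+k}\,\pi_k(\theta_1).$$

This polynomial has degree less than $m$ in $s$, and its coefficient on $s^{r+k}$ is $\alpha\pi_k(\theta_1)$. By Lagrange interpolation, that coefficient is a linear combination of the $m$ values $f_1(\theta_1,c_z(y),w)$. The weights depend only on $y$ and are continuous in it. Dividing the weights by $\alpha$ defines $\beta^y[\pi_k]$. Thus $f_1$ satisfies (R2) with zero error.

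**Condition (R1).** Let $u$ be the first coordinate of $\theta_1$. List, for each $i\ge2$, the monomials of degree at most $2m$ in $\theta_i$. Assign to each entry $\pi$ of this combined list a different orthonormal Legendre polynomial $L_\pi$ on $[0,1]$, of degree greater than the degree of $f_1$ in $u$. For small $\alpha'>0$, set

$$f_2=f_1+\alpha'\sum_\pi L_\pi(u)\,\pi.$$

Orthogonality gives $\int L_\pi(u)f_2(\theta)\,d\theta_1=\alpha'\pi$. If $\pi$ belongs to agent $i$, further integration over $\theta_2,\dots,\theta_{i-1}$ leaves this unchanged. Setting $\beta_i[\pi]=L_\pi(u)/\alpha'$ therefore gives (R1) with zero error.

Choose $\alpha$, and then $\alpha'$, so small that the normalized $f_2$ lies in the given open set and the error in (R2) is at most $\varepsilon_m/2$. With the bets held fixed, (R1) and (R2) hold throughout a neighborhood of this prior.

**Condition (R3).** If $c\ne c'$, the polynomials $f_2(\cdot,c,w)$ and $f_2(\cdot,c',w)$ are linearly independent. Indeed, suppose that the first is $\kappa$ times the second. Integrating against $\beta_2[1]$ gives $\kappa=1$. Integrating against the bets for the coordinates of $\theta_2$ then gives $c=c'$.

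Let $k$ be the degree of $f_2$. At every $\theta_1$, the vectors of partial derivatives of order at most $k$ of these two polynomials are linearly independent. The set of tuples $(\theta_1,y,w,z,z')$ with $z\ne z'$ is compact. Hence, for $c=c_z(y)$ and $c'=c_{z'}(y)$, this independence persists for all $f$ in a neighborhood of the normalized $f_2$.

For such an $f$ and any $\kappa$, let $g=f(\cdot,c_z(y),w)-\kappa f(\cdot,c_{z'}(y),w)$. At every point, $g$ has a nonzero derivative of order at most $k$. Each zero of $g$ therefore lies in one of the finitely many sets

$$\{\partial^\nu g=0,\ \nabla\partial^\nu g\ne0\},\qquad|\nu|<k.$$

These sets are null by the implicit function theorem. This proves (R3). ∎

## Appendix B: Proofs for Section 4

### B.1 Proof of Proposition 1

Agents $n,\dots,3$ announce $w$, agent 2 announces $y$, agent 1 announces $\hat\theta_1\in\Theta_1$, and agent 2 announces $z$. The outcome is $\varphi^E(\hat\theta_1,c_z,w)$. The prescribed messages are truthful, and beliefs take earlier messages to be true.

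Each difference $u_2-u_j$ is strictly increasing in $s$. Agent 2 therefore wins exactly when $z\ge z^*$, for some $z^*\in\{0,\dots,m\}$ that depends on $(\hat\theta_1,y,w)$. If $0<z^*<m$, she pays on winning the price

$$\tfrac12\big[u_2(\hat\theta_1,c_{z^*-1},w)+u_2(\hat\theta_1,c_{z^*},w)\big].$$

Otherwise the price is zero, and her last message does not affect whether she wins. In addition, each agent $i\ge2$ pays $\beta_i[p_i](\hat\theta_1)$, and agent 1 pays $\beta^y_z[p_1]$. As before, $p_i$ depends only on the history through agent $i$'s first message.

Let $b=\min\partial u_2/\partial s>0$. When $0<z^*<m$, the value of type $c_z$ exceeds the price by at least $b/(2m)$ if $z\ge z^*$. It falls short of the price by at least that amount if $z<z^*$. Since $u_2$ is Lipschitz, there is a fixed $\rho>0$ such that $z$ is an optimal last message for every type within $\rho$ of $c_z$. Members of the class send their true position, and other types send the smallest optimal message.

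If agent 1 announces $\hat\theta_1$, her payoff before her bet is

$$\sum_zv_1\big(\varphi^E(\hat\theta_1,c_z,w),\theta_1,c_z,w\big)\,f(\theta_1,c_z,w).$$

This is $C^2$ in $\theta_1$ with uniformly bounded norm. Choose $p_1$ by (R2) and Lemmas 2 and 3, with $X=\{\hat\theta_1\}$. The truth then yields zero, and any other announcement yields less.

Consider agent 2's continuation value from $y$, before her bet. It is uniformly bounded. Within $\rho$ of $c_z$, it equals her payoff from always sending $z$, which has uniformly bounded $C^2$ norm. Choose $p_2$ by (R1) and Lemmas 2 and 3, with $X=C(y)$.

Choose $p_i$ for $i\ge3$ as in Appendix A.2, with $\varphi^E$ in place of $\tilde\varphi$. Every prescribed first message yields zero, and no other message yields more. All bounds are uniform, and the outcome is $\varphi^E(\theta)$ at every $\theta$. ∎

### B.2 Proof of Proposition 2

**Monotone Values.** Let $\nu$ be any probability measure on $[0,1]$. Suppose bidder 1's belief about $\theta_2$ is proportional to $f(\theta_1,\theta_2)\,\nu(d\theta_2)$. Then

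$$\frac d{d\theta_1}\mathbb E[\theta_2\mid\theta_1]=\operatorname{Cov}\Big(\theta_2,\frac{\partial\log f}{\partial\theta_1}\Big).$$

The second argument is $1$-Lipschitz in $\theta_2$, so the covariance has absolute value at most $\operatorname{Var}(\theta_2)\le\frac14$. Her expected value $\theta_1+2\,\mathbb E[\theta_2\mid\theta_1]$ is therefore strictly increasing in $\theta_1$. Adding the incentive constraints of two types yields the following fact.

**(M)** If two types with beliefs of this form, for the same $\nu$, choose optimally from the same menu of winning probabilities and payments, the higher type chooses a weakly higher probability.

**Reduction to One Order.** The example is symmetric. After merging consecutive turns of the same speaker, adding empty turns, and relabeling if necessary, we may assume that the order is $1,2,1$. Denote the messages by $m_1,m_2,m_3$. Suppose some PBE is exactly efficient, so that almost surely bidder 1 wins if and only if $\theta_1<\theta_2$.

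Run the equilibrium strategies on independent uniform signals. The true distribution of signals and messages has density $f$ with respect to this reference distribution, so the two have the same null sets. Under the reference distribution, given $m_1$, the signal $\theta_1$ has some law $\nu_1$, while $\theta_2$ is uniform and independent of it. Given $(m_1,m_2)$, the signals are independent, with laws $\nu_1$ and some $\nu_2$.

**The Third Turn.** For almost every type and history, bidder 1's belief at the third turn is proportional to $f(\theta_1,\theta_2)\,\nu_2(d\theta_2)$. By (M), for almost every $(m_1,m_2)$ and almost every two types $x<x'$ drawn independently from $\nu_1$, it cannot be that $x$ wins while $x'$ loses. Efficiency requires exactly this whenever $x<\theta_2<x'$. Thus

$$\nu_1\big([0,\theta_2)\big)\,\nu_1\big((\theta_2,1]\big)=0\qquad\text{for }\nu_2\text{-almost every }\theta_2.$$

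Average over $m_2$, holding $m_1$ fixed. The equality then holds for Lebesgue-almost every $\theta_2$, so $\nu_1$ is a point mass. The first message therefore almost surely reveals $\theta_1$, which lies in $(0,1)$.

**The Second Turn.** Bidder 2 now knows $\theta_1$. Each of her messages induces a winning probability and a finite expected payment, neither of which depends on $\theta_2$. Her value $\theta_2+2\theta_1$ is strictly increasing in $\theta_2$. Outside a null set, her winning probability is therefore nondecreasing in $\theta_2$. Efficiency requires it to be one below $\theta_1$ and zero above $\theta_1$. This is a contradiction. ∎

## Appendix C: Additional Material for Section 5

**Proof of Proposition 3.** Fix a posterior equilibrium. Let $\nu$ be the conditional law of $\theta_2$ given bidder 2's message when $\theta_2$ is drawn uniformly. After learning this message, bidder 1 has a belief proportional to $f(\theta_1,\theta_2)\,\nu(d\theta_2)$. All her types face the same menu, so (M) applies.

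Let $W(\theta_1,\theta_2)$ be her equilibrium probability of winning. Averaging (M) over bidder 2's message shows that, for almost every $\theta_2$, the function $W(\cdot,\theta_2)$ is nondecreasing outside a null set.

The probability of misallocation is $1-W$ when $\theta_1<\theta_2$ and $W$ when $\theta_1>\theta_2$. Overall, it is therefore at least

$$\min f\int_0^1\!\int_0^{\min\{\theta_2,\,1-\theta_2\}}\big[1-W(\theta_2-u,\theta_2)+W(\theta_2+u,\theta_2)\big]\,du\,d\theta_2.$$

The bracket is at least one almost everywhere, and the domain of integration has area $\frac14$. ∎
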